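\documentclass[12pt]{extarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}

\title{Rank one signature tensors via unique factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The iterated integrals of a path form a sequence of tensors, called its
signature. Am\'endola, Galuppi, R\'ios Ortiz, Santarsiero and Seynnaeve proved
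that a nonzero signature tensor has rank one exactly when it is symmetric. We
derive both implications in a few lines from the definitions: once the
variables commute, a signature tensor becomes a power of a linear form, and such
a power factors in only one way. The proof applies to every point of the
universal signature variety, including those that are only limits of signature
tensors.
\end{abstract}

\section{Introduction}

Consider a \emph{path} $X:[0,1]\to\R^d$ that is continuous and piecewise
smooth. Its \emph{signature tensor} of level $k\ge1$ is
\[
\sigma^{(k)}(X)=\int_{0\le t_1\le\dots\le t_k\le1}
\dot X(t_1)\ot\cdots\ot\dot X(t_k)\,dt_1\cdots dt_k\ \in(\R^d)^{\ot k}.
\]
These tensors go back to Chen \cite{Chen54,Chen57}, and their study by means of
algebraic geometry began with \cite{AFS19}. The first example is a segment with
increment $v\neq0$. Its signature tensor $v^{\ot k}/k!$ is symmetric and has
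rank one.

For arbitrary tensors, neither of these two properties implies the other. For
nonzero signature tensors they are equivalent, by a theorem of Am\'endola,
Galuppi, R\'ios Ortiz, Santarsiero and Seynnaeve \cite[Theorem 7.1]{AGRSS}. We
regard this as the main theorem of their paper. It leads to a characterization
of segments \cite[Corollary 7.3]{AGRSS}, which Galuppi and Santarsiero
\cite{GS24} took as the starting point for a wider study of ranks and
symmetries.

The only earlier proof we know of is the original one, which uses a different
tool for each implication. That symmetry forces rank one is read off from the
Thrall decomposition of the tensor space, which is deduced from the
Poincar\'e--Birkhoff--Witt (PBW) theorem. The converse is proved by
contradiction, in an adapted basis, by applying the shuffle identity three times
within a lexicographic induction on words.

In this note we replace both arguments by one observation: the polynomial
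attached to a signature tensor is a power of a linear form. We need neither PBW
nor shuffles, and there is no induction or case distinction. The observation
itself is well known, usually in the form that the symmetrization of
$\sigma^{(k)}(X)$ is $(X(1)-X(0))^{\ot k}/k!$. Instances at levels two and three
appear in \cite[Section 2.1]{AFS19}, and an analogue for membranes in
\cite[Section 3]{ARS26}. Our contribution is to notice that, combined with
unique factorization, it gives the whole theorem.

The note is organized in three further sections. Section~\ref{sec:univ} collects
the definitions. Section~\ref{sec:rank} contains the proof, which consists of
Lemma~\ref{lem:power} and Theorem~\ref{thm:main}. Section~\ref{sec:thrall} is
expository and plays no role in that proof. There we recall how the other
principal statement of \cite{AGRSS}, the classical Thrall decomposition, can be
obtained without quoting PBW.

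\section{The universal signature variety}\label{sec:univ}

We follow the notation of \cite[Section 2]{AGRSS} and refer to \cite{Reu93} for
background. Let $V$ be a complex vector space with basis $e_1,\dots,e_d$, and
let $k\ge1$. A tensor in $V^{\ot k}$ has \emph{rank one} if it equals
$v_1\ot\cdots\ot v_k$ for some nonzero vectors $v_i$. It is \emph{symmetric} if
it is fixed by every permutation of the $k$ factors.

The tensor algebra $\TT(V)=\bigoplus_{i\ge0}V^{\ot i}$ carries the commutator
$[A,B]=A\ot B-B\ot A$. The \emph{free Lie algebra}
$\Lie(V)=\bigoplus_{i\ge1}\Lie^iV$ is the span of the vectors and their iterated
commutators, graded by $\Lie^iV\subseteq V^{\ot i}$. Thus $\Lie^1V=V$, while
$\Lie^iV$ is spanned by commutators for $i\ge2$. A \emph{Lie series} is a formal
sum $\T=\T_{(1)}+\T_{(2)}+\cdots$ with $\T_{(i)}\in\Lie^iV$.

\begin{definition}\label{def:univ}
For a Lie series $\T$, let $\varphi_k(\T)\in V^{\ot k}$ be the degree $k$ part
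of $\exp(\T)=\sum_{\ell\ge0}\T^{\ot\ell}/\ell!$, that is,
\begin{equation}\label{eq:phi}
\varphi_k(\T)=\sum_{\ell=1}^k\frac1{\ell!}
\sum_{\substack{\alpha_1+\dots+\alpha_\ell=k\\ \alpha_1,\dots,\alpha_\ell\ge1}}
\T_{(\alpha_1)}\ot\cdots\ot\T_{(\alpha_\ell)}.
\end{equation}
The \emph{universal variety} $\U_k(V)\subseteq V^{\ot k}$ is the Zariski closure
of the image of $\varphi_k$.
\end{definition}

The link with paths is Chen's theorem \cite{Chen57}: for each path $X$ there is
a Lie series $\T$ such that $\sigma^{(k)}(X)=\varphi_k(\T)$ for all $k$. Our
proofs do not use it.

\begin{remark}
In \cite{AGRSS} the set $\U_k(V)$ is defined as the image of $\varphi_k$, and it
is also described as a Zariski closure. The closure can be strictly larger, as
Example~\ref{ex:boundary} shows. We work with the larger set, so that our
statement covers both readings.
\end{remark}

\section{Rank and symmetry}\label{sec:rank}

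The idea is already visible for matrices. When $k=2$, formula \eqref{eq:phi}
gives $T=\frac12v\ot v+A$ with $v\in V$ and $A$ skew-symmetric. The quadratic
form of $T$ does not depend on $A$, and it equals $\frac12v^2$. If moreover
$T=v_1\ot v_2\neq0$, then the same quadratic form equals $v_1v_2$, so $v_1$ and
$v_2$ are both proportional to $v$.

To do the same for every $k$, we view the elements of $V$ as the linear forms of
the polynomial ring $\C[e_1,\dots,e_d]$. Let $\pi$ be the algebra homomorphism
that makes the variables commute:
\[
\pi:\TT(V)\to\C[e_1,\dots,e_d],\qquad
v_1\ot\cdots\ot v_k\mapsto v_1\cdots v_k.
\]
A symmetric tensor $T$ is determined by $\pi(T)$. Indeed, the coefficient of
$e_{i_1}\cdots e_{i_k}$ in $\pi(T)$ is the entry $T_{i_1\dots i_k}$ times the
number of distinct rearrangements of $(i_1,\dots,i_k)$.

\begin{lemma}\label{lem:power}
For every $T\in\U_k(V)$ there is $v\in V$ such that $\pi(T)=v^k$.
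\end{lemma}

\begin{proof}
Let $\T$ be a Lie series. Since $\pi$ kills commutators, $\pi(\T_{(i)})=0$ for
all $i\ge2$. Hence $\pi$ kills every summand of \eqref{eq:phi} in which some
$\alpha_j\ge2$, and we are left with
\begin{equation}\label{eq:power}
\pi(\varphi_k(\T))=\frac{1}{k!}\,\T_{(1)}^{\,k}.
\end{equation}
This proves the claim on the image of $\varphi_k$, with
$v=\T_{(1)}/\sqrt[k]{k!}$. The claim extends to the closure because $\pi$ is
linear and $\{v^k\mid v\in V\}$, the affine cone over the Veronese variety, is
Zariski closed.
\end{proof}

\begin{theorem}[{cf.\ \cite[Theorem 7.1]{AGRSS}}]\label{thm:main}
A nonzero tensor $T\in\U_k(V)$ has rank one if and only if it is symmetric.
\end{theorem}

\begin{proof}
Write $\pi(T)=v^k$ as in Lemma~\ref{lem:power}. If $T$ is symmetric, then $T$
and $v^{\ot k}$ are symmetric tensors with the same image under $\pi$. So
$T=v^{\ot k}$, which has rank one since $T\ne0$.

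Conversely, suppose that $T=v_1\ot\cdots\ot v_k$ with all $v_i\ne0$. Then
\[
v_1\cdots v_k=v^k
\]
is an equality of nonzero polynomials. By unique factorization each $v_i$ is a
scalar multiple of $v$. So $T$ is a scalar multiple of $v^{\ot k}$, and hence
symmetric.
\end{proof}

In geometric terms, the universal variety lies in the cone of tensors whose
polynomial is a $k$-th power of a linear form. After projectivizing, even this
cone meets the Segre variety only in the points of the Veronese variety.

\begin{remark}
For $T=\varphi_k(\T)$ we can use \eqref{eq:power} directly and carry the factor
$1/k!$ along. The argument then involves no algebraic geometry and works over
any field of characteristic zero, in particular over $\R$. It also identifies
the tensor: if $\varphi_k(\T)$ is symmetric or has rank one, then it equals
$\T_{(1)}^{\ot k}/k!$. For instance, a closed path has
$\T_{(1)}=X(1)-X(0)=0$, so none of its signature tensors of level $k\geq 1$ has
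rank one.
\end{remark}

The original proof that rank one implies symmetry needs $T$ to be a level of
some series $\exp(\T)$. The next example shows that some points of $\U_k(V)$ are
not of this form.

\begin{example}\label{ex:boundary}
Let $d\ge2$ and $k=3$. For $v\in V$, $A\in\Lie^2V$ and $L\in\Lie^3V$, formula
\eqref{eq:phi} reads
\[
\varphi_3(v+A+L)=\tfrac16v^{\ot3}+\tfrac12(v\ot A+A\ot v)+L.
\]
Hence $\U_3(V)$ contains
\[
T=\lim_{\varepsilon\to0}
\varphi_3\bigl(\varepsilon e_1+2\varepsilon^{-1}[e_1,e_2]\bigr)
=e_1\ot e_1\ot e_2-e_2\ot e_1\ot e_1.
\]
Suppose that $T=\varphi_3(v+A+L)$. As $\pi(T)=0$, equation \eqref{eq:power}
gives $v=0$, and so $T=L$. The space $\Lie^3V$ is spanned by the brackets
$[u_1,[u_2,u_3]]$ of vectors, and these are fixed by exchanging the first and
third tensor factors. That exchange sends $T$ to $-T$. Therefore $T$ is not in
the image of $\varphi_3$.
\end{example}

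\section{Thrall modules}\label{sec:thrall}

The Thrall decomposition \cite[Theorem 3.2]{AGRSS} is no longer needed for
Theorem~\ref{thm:main}, but it underlies the representation theory in that
paper. It is attributed there to Witt and deduced from PBW. For completeness we
include a direct proof. This is the standard coproduct argument from the theory
of Hopf algebras, and we claim no novelty for it; see \cite{MM65} and
\cite[Chapter 3]{Reu93} for this circle of ideas.

Let $\lambda$ be a partition of $k$ with $\ell$ parts, of which $a_i$ are equal
to $i$. Its \emph{Thrall module} is
$W_\lambda(V)=\bigotimes_{i=1}^k\Sym^{a_i}(\Lie^iV)$. The summands of
\eqref{eq:phi} of type $\lambda$ define a linear map
\[
g_\lambda:W_\lambda(V)\to V^{\ot k},\qquad
\T_{(1)}^{a_1}\ot\cdots\ot\T_{(k)}^{a_k}\mapsto
\frac1{\ell!}\sum_\alpha\T_{(\alpha_1)}\ot\cdots\ot\T_{(\alpha_\ell)},
\]
where $\alpha$ runs over the distinct rearrangements of $\lambda$.

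\begin{theorem}
The map $\sum_\lambda g_\lambda:\bigoplus_{\lambda\vdash k}W_\lambda(V)\to
V^{\ot k}$ is an isomorphism.
\end{theorem}

\begin{proof}
Put $\mathfrak g=\Lie(V)$ and consider the linear map
\[
s:\Sym(\mathfrak g)\to\TT(V),\qquad
y_1\cdots y_n\mapsto\frac1{n!}\sum_{\tau\in\mathfrak S_n}
y_{\tau(1)}\ot\cdots\ot y_{\tau(n)}.
\]
Giving $\Lie^iV$ degree $i$, the degree $k$ part of $\Sym(\mathfrak g)$ is
$\bigoplus_{\lambda\vdash k}W_\lambda(V)$, and $s$ restricts to
$a_1!\cdots a_k!\,g_\lambda$ on $W_\lambda(V)$. So it is enough to show that $s$
is bijective.

The products $y_1\ot\cdots\ot y_n$ with $y_j\in\mathfrak g$ span $\TT(V)$,
because $V\subseteq\mathfrak g$. Exchanging two adjacent factors changes such a
product by a product of $n-1$ elements of $\mathfrak g$. Hence
$y_1\ot\cdots\ot y_n-s(y_1\cdots y_n)$ is a linear combination of shorter
products, and $s$ is surjective by induction on $n$.

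For injectivity, let $f=f_0+\dots+f_n$ with $f_m\in\Sym^m(\mathfrak g)$ and
$f_n\ne0$. As $s$ fixes scalars, we may assume $n\ge1$. Let $B$ be the tensor
product of $n$ copies of the algebra $\TT(V)$, and write $y^{[j]}$ for the
element $y$ placed in the $j$-th copy. Let $\Delta:\TT(V)\to B$ be the algebra
homomorphism such that
\[
\Delta(y)=y^{[1]}+\dots+y^{[n]}
\]
for $y\in V$. Different copies commute, so this formula is preserved by
commutators and holds for all $y\in\mathfrak g$. Let $\delta$ be $\Delta$
followed by the projection that discards all components having degree zero in
some copy. For $y\in\mathfrak g$, expanding
$\Delta(s(y^m))=(y^{[1]}+\dots+y^{[n]})^m$ gives
\[
\delta(s(y^m))=0\ \text{ for }m<n,\qquad
\delta(s(y^n))=n!\,y^{[1]}\cdots y^{[n]}.
\]
The powers $y^m$ span $\Sym^m(\mathfrak g)$. Therefore
$\delta(s(f))=n!\,\iota(f_n)$, where $\iota$ is the usual embedding of
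$\Sym^n(\mathfrak g)$ as the symmetric tensors in
$\mathfrak g^{\ot n}\subseteq B$. In particular $s(f)\ne0$.
\end{proof}

{\small
\begin{thebibliography}{AGRSS25}

\bibitem[AFS19]{AFS19}
C.~Am\'endola, P.~Friz, and B.~Sturmfels.
Varieties of signature tensors.
\emph{Forum Math. Sigma}, 7:e10, 2019.

\bibitem[AGRSS25]{AGRSS}
C.~Am\'endola, F.~Galuppi, \'A.~D.~R\'ios Ortiz, P.~Santarsiero, and
T.~Seynnaeve.
Decomposing tensor spaces via path signatures.
\emph{J. Pure Appl. Algebra}, 229, 2025. arXiv:2308.11571.

\bibitem[ARS26]{ARS26}
C.~Am\'endola, G.~Riffo, and L.~Schmitz.
Universal varieties for signatures of membranes.
arXiv:2610.16724, 2026.

\bibitem[Che54]{Chen54}
K.-T.~Chen.
Iterated integrals and exponential homomorphisms.
\emph{Proc. London Math. Soc. (3)}, 4:502--512, 1954.

\bibitem[Che57]{Chen57}
K.-T.~Chen.
Integration of paths, geometric invariants and a generalized Baker--Hausdorff
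formula.
\emph{Ann. of Math. (2)}, 65:163--178, 1957.

\bibitem[GS24]{GS24}
F.~Galuppi and P.~Santarsiero.
Rank and symmetries of signature tensors.
arXiv:2407.20405, 2024.

\bibitem[MM65]{MM65}
J.~W.~Milnor and J.~C.~Moore.
On the structure of Hopf algebras.
\emph{Ann. of Math. (2)}, 81:211--264, 1965.

\bibitem[Reu93]{Reu93}
C.~Reutenauer.
\emph{Free Lie Algebras}.
Oxford University Press, 1993.

\end{thebibliography}
}

\end{document}
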